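\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\KK}{{K\!K}}
\newcommand{\KKn}{\KK^{\mathrm{naive}}}
\newcommand{\KKt}{\KK^{\mathrm{top}}}
\newcommand{\LCI}{\langle\mathcal{CI}\rangle}
\newcommand{\EG}{\mathcal{E}G}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\rtimes_{\mathrm r}}

\begin{document}

\title[A proper Dirac morphism]{A proper Dirac morphism and the comparison of bivariant assembly maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

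\begin{abstract}
We give a short proof of Uuye's theorem that the two bivariant Baum--Connes assembly maps agree when the first variable is $\KK$-compact. It rests on the construction, for every second-countable locally compact group, of a Dirac morphism whose source is a proper algebra.
\end{abstract}

\maketitle

\section{Introduction}

For a locally compact group $G$ acting on a $C^*$-algebra $B$, the Baum--Connes assembly map
\[
K^{\mathrm{top}}_*(G;B)\longrightarrow K_*(B\rr G)
\]
relates the $K$-theory of the crossed product to the proper actions of $G$. It has two standard descriptions. That of Baum, Connes and Higson \cite{BCH} uses the $G$-compact subsets of the universal proper space $\EG$. That of Meyer and Nest \cite{MN} uses a Dirac morphism $d\in\KK^G(P,\C)$.

Uuye \cite{Uu} extended both descriptions to maps with values in $\KK_*(A,B\rr G)$, where $A$ is a second $C^*$-algebra. He showed that the extensions differ in general, and proved the following result, which we state in detail as Theorem~\ref{thm comparison}.

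\begin{thm}[Uuye]\label{thm intro}
The two bivariant assembly maps for $(A,B)$ are canonically isomorphic whenever $\KK_*(A,-)$ preserves inductive limits. This holds for $G$ and, more generally, for every transformation groupoid $X\rtimes G$.
\end{thm}

The case $A=\C$ is \cite[Theorem 5.2]{MN}. The only earlier proof of the general case that we know is the one in \cite{Uu}. It first treats the situation in which $P$ is a proper algebra, following Tu \cite[Section 5]{Tu}; this covers almost connected groups. To reach all groups, it adapts two substantial arguments of Chabert, Echterhoff and Oyono-Oyono to the bivariant setting. Their proof of Shapiro's lemma \cite{CEO1} removes $X$ and handles compactly induced coefficients, and their Going-Down principle \cite{CEO2} gives continuity in $B$. A generation argument then finishes the proof.

As Uuye points out, this detour is needed because $P$ was not known to have a proper model. Emerson and Meyer raise the same question in \cite[Section 2]{EM}. We show that such a model can be written down.

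\begin{thm}\label{thm proper}
Every second-countable locally compact group $G$ has a Dirac morphism $d\in\KK^G(P,\C)$ with $P$ proper.
\end{thm}

The algebra $P$ is an ideal in an infinite tensor power of the mapping cone of one Toeplitz extension. With it, Theorem~\ref{thm intro} follows from the Green--Julg theorem for proper actions, for all $G$ and $X$ at once. We do not invoke Shapiro's lemma, Going-Down functors, the case $A=\C$, or any result of \cite{Uu}. The forgetful isomorphism and the case of compactly induced coefficients, which are steps in the earlier proof, become corollaries.

Several of the ideas have precedents. The final argument is a shortened form of the one of Tu and Uuye for proper $P$; a second use of Lemma~\ref{lem proper groupoid} replaces both \cite[Proposition 5.12]{Tu} and the computation of an inverse map. The construction of $P$ is an analogue of Milnor's infinite join \cite{Mi}. Joins were used in the equivariant $\KK$-theory of compact groups by Arano and Kubota \cite{AK}, and localization by infinite tensor powers is familiar in stable homotopy theory (see \cite{MNN}). Proper Dirac morphisms were known when $\EG$ is a manifold \cite{Ka} or a finite-dimensional simplicial complex \cite{KS1}. The space of measures that we use to check properness comes from Kasparov and Skandalis \cite{KS2}.

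\section{Conventions}

Groups and $G$-spaces are second-countable, locally compact and Hausdorff. All algebras appearing as arguments of $\KK$ are separable, and $G$ always acts trivially on $A$. We write $\otimes$ for minimal tensor products and exterior Kasparov products, $\circ$ for composition in the Kasparov category, and $A(Y)$ for $A\otimes C_0(Y)$.

An \emph{$X\rtimes G$-algebra} is a $G$-algebra $D$ with a nondegenerate equivariant $*$-homomorphism from $C_0(X)$ to the centre of its multiplier algebra. By the Dauns--Hofmann theorem this centre is $C_b(\Prim D)$, so the structure amounts to a continuous equivariant map $\Prim D\to X$. We call $D$ \emph{proper} if the structure extends to that of an $(X\times\EG)\rtimes G$-algebra. Recall that every proper $G$-space has an equivariant map to $\EG$, unique up to equivariant homotopy.

An extension of $G$-algebras is \emph{semisplit} if it has an equivariant completely positive contractive (c.p.c.) section. We use two general properties of $\KK^G$, for which see \cite[Sections 2.3 and 2.4]{MN}.

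\begin{enumerate}
\item[(E)] A semisplit extension $0\to I\to D\to Q\to0$ gives an exact triangle, and the inclusion of $I$ in the mapping cone of $D\to Q$ is a $\KK^G$-equivalence.
\item[(L)] Let $D=\colim_n D_n$, and suppose there are equivariant c.p.c.\ maps $D\to D_n$ whose composites with $D_n\to D$ tend pointwise to the identity. Then $D$ is the homotopy colimit of the $D_n$. In particular, for every $G$-algebra $B$ there is an exact sequence
\[
0\to{\varprojlim}^1\KK^G_{*+1}(D_n,B)\to\KK^G_*(D,B)\to\varprojlim\KK^G_*(D_n,B)\to0.
\]
\end{enumerate}

\section{The two assembly maps}

In this section we recall the definitions from \cite{Uu} and treat the easy case of a proper groupoid. Let $X$ be a $G$-space and $B$ an $X\rtimes G$-algebra.

\subsection{The naive assembly map}

A cut-off function on a proper $G$-compact space $L$ defines a class $\lambda_L\in K_0(C_0(L)\rr G)$, independent of the choice of function. For an equivariant Kasparov class $x$ from $A(L)$ to $B$, put
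\[
\beta^L(x)=j^G_{\mathrm r}(x)\circ(1_A\otimes\lambda_L)\in\KK_*(A,B\rr G),
\]
where $j^G_{\mathrm r}$ is Kasparov's descent.

\begin{defn}
The \emph{naive topological $\KK$-group} is
\[
\KKn_*(X\rtimes G;A,B)=\colim_{\substack{Y\subseteq X\times\EG\\ G\text{-compact}}}\KK^{X\rtimes G}_*(A(Y),B).
\]
The maps $\beta^Y$ induce the \emph{naive assembly map} $\beta_X$ from this group to $\KK_*(A,B\rr G)$.
\end{defn}

It is convenient to allow any proper $G$-compact space $L$ over $X$ in place of $Y$. A classifying map gives a proper map $L\to X\times\EG$ with $G$-compact image, unique up to equivariant homotopy over $X$. So each $x\in\KK_*^{X\rtimes G}(A(L),B)$ has a well-defined class $[x]$ in the naive group. This class is unchanged if $x$ is pushed forward along an equivariant map $L\to L'$ of such spaces over $X$. Since cut-off functions pull back to cut-off functions, $\beta_X[x]=\beta^L(x)$.

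Consequently, for an equivariant map $Z\to X$ and a $Z\rtimes G$-algebra $D$, the rule $[x]\mapsto[x]$ defines a \emph{forgetful map}
\begin{equation}\label{eq forget}
\F\colon\KKn_*(Z\rtimes G;A,D)\to\KKn_*(X\rtimes G;A,D),\qquad \beta_X\circ\F=\beta_Z.
\end{equation}
Forgetful maps are compatible with composition of maps of spaces, with composition by $\KK^{Z\rtimes G}$-classes in the variable $D$, and with tensoring both algebras by a $C^*$-algebra with trivial action. Each of these statements holds already for representatives.

\subsection{Proper groupoids}

The following form of the Green--Julg theorem holds for every $A$.

\begin{thm}[{\cite[Proposition 6.25]{Tu}; cf.\ \cite[Theorem 5.4]{KS2}}]\label{thm GJ}
If $L$ is proper and $G$-compact and $D$ is an $L\rtimes G$-algebra, then
\[
\beta^L\colon\KK^{L\rtimes G}_*(A(L),D)\to\KK_*(A,D\rr G)
\]
is bijective. \qed
\end{thm}

Call $A$ \emph{$\KK$-compact} if $\KK_*(A,-)$ preserves sequential inductive limits. The algebra $\C$ is an example. The next lemma is the only place where this hypothesis is used.

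\begin{lem}[{cf.\ \cite[Section 5]{Tu}}]\label{lem proper groupoid}
Let $A$ be $\KK$-compact, $Z$ a proper $G$-space and $D$ a $Z\rtimes G$-algebra. Then
\[
\beta_Z\colon\KKn_*(Z\rtimes G;A,D)\to\KK_*(A,D\rr G)
\]
is bijective.
\end{lem}

\begin{proof}
Exhaust $Z$ by invariant open sets $V_n$ with $G$-compact closures $L_n\subseteq V_{n+1}$. The ideal $D_n=C_0(V_n)D$ is an $L_n\rtimes G$-algebra, and the ideals $D_n\rr G$ have dense union in $D\rr G$. By the hypothesis on $A$ and Theorem~\ref{thm GJ},
\begin{gather}
\KK_*(A,D\rr G)=\colim_n\KK_*(A,D_n\rr G),\label{eq colim}\\
\KK^{Z\rtimes G}_*(A(L_n),D_n)=\KK^{L_n\rtimes G}_*(A(L_n),D_n)\cong\KK_*(A,D_n\rr G).\label{eq GJ}
\end{gather}
Hence $\beta_Z$ is onto.

Suppose that $\beta_Z[y]=0$, where $y\in\KK^{Z\rtimes G}_*(A(Y),D)$ is given by a cycle $(E,\pi,F)$. Choose $n$ so that $V_n$ contains the image of $Y$ in $Z$, and put $E_n=ED_n$. Since $A(Y)=C_0(V_n)A(Y)$ and $\pi$ is $C_0(Z)$-linear, the compact operators in the definition of a cycle all lie in $C_0(V_n)\Kc(E)=\Kc(E_n)$. So restriction to $E_n$ gives a class $y_n\in\KK_*^{Z\rtimes G}(A(Y),D_n)$. It maps to $y$, by the homotopy $\{\xi\in C([0,1],E):\xi(0)\in E_n\}$.

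By \eqref{eq colim}, $\beta^Y(y_n)$ becomes zero in $\KK_*(A,D_m\rr G)$ for some $m\ge n$. By \eqref{eq GJ}, the push-forward of $y_n$ along $Y\to L_m$ and $D_n\to D_m$ is then zero. Thus $[y]=0$.
\end{proof}

\subsection{The Meyer--Nest assembly map}

Let $\LCI$ be the localizing subcategory of $\KK^{X\rtimes G}$ generated by the algebras induced from compact subgroups. A \emph{weak equivalence} is a morphism that becomes invertible in $\KK^{X\rtimes K}$ for each compact subgroup $K\subseteq G$. The following facts are needed already to define the comparison map.

\begin{thm}[{\cite[Corollary 7.3 and Proposition 4.4]{MN}}]\label{thm MN}
Proper $X\rtimes G$-algebras lie in $\LCI$. For $D\in\LCI$, the functor $\KK_*^{X\rtimes G}(D,-)$ takes weak equivalences to isomorphisms. \qed
\end{thm}

\begin{defn}
A \emph{Dirac morphism} for $X\rtimes G$ is a weak equivalence $d_X\colon P_X\to C_0(X)$ with $P_X\in\LCI$. The \emph{topological $\KK$-group} is
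\[
\KKt_*(X\rtimes G;A,B)=\KK_*(A,(B\otimes_XP_X)\rr G).
\]
Composition with $j^G_{\mathrm r}(1_B\otimes_Xd_X)$ is the \emph{assembly map} $\mu_X$ from this group to $\KK_*(A,B\rr G)$.
\end{defn}

By Theorem~\ref{thm MN}, a Dirac morphism is unique up to a unique isomorphism.

\section{A proper Dirac morphism}

In this section we prove Theorem~\ref{thm proper}. Dirac operators give a morphism from a proper algebra to $\C$ that has a right inverse over each compact subgroup. An infinite tensor power turns it into one that is invertible over each compact subgroup.

\subsection{A Toeplitz extension}

We recall Kasparov's Dirac element \cite[4.2, 5.1 and 5.7]{Ka}. Let $U\subseteq G$ be an open almost connected subgroup, with maximal compact subgroup $K_U$. Then $N_U=G/K_U$ is a complete Riemannian manifold on which $G$ acts properly and isometrically. Its Clifford algebra $C_\tau(N_U)$ is $\KK^G$-equivalent to $C_0(T^*N_U)$, so its Dirac element may be viewed as a class
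\[
q_U\in\KK^G_1(C_0(M_U),\C),\qquad M_U=T^*N_U\times\R.
\]
On the component $U/K_U$ this is the Dirac element of $U$. Its product with the dual Dirac element of $U$ is $\gamma_U$, which restricts to $1$ on compact subgroups of $U$. Therefore \emph{$q_U$ has a right inverse in $\KK^K$ for every compact subgroup $K\subseteq U$.}

We identify an invariant projection $e$ in a $G$-algebra $D$ with the $*$-homomorphism $\C\to D$ sending $1$ to $e$.

\begin{lem}\label{lem Toeplitz}
There are a proper $G$-space $M$, a unitary representation of $G$ on a separable Hilbert space $H$, a semisplit extension
\[
0\to\Kc(H)\to T\to C_0(M)\to0,
\]
and a projection $e\in\Kc(H)$ onto the span of an invariant unit vector, such that $e=0$ in $\KK^K(\C,T)$ for every compact subgroup $K\subseteq G$.
\end{lem}

\begin{proof}
Let $G_0$ be the identity component of $G$. The totally disconnected group $G/G_0$ has countably many compact open subgroups, and each of its compact subgroups lies in one of them. Let $U$ run through their preimages in $G$. Put $M=\bigsqcup_UM_U$ and $q=(q_U)_U\in\KK_1^G(C_0(M),\C)$. Then $q$ has a right inverse over every compact subgroup of $G$.

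Represent each $q_U$ by an odd cycle with nondegenerate representation, whose operator $F_U$ is a self-adjoint contraction. As usual for proper actions, we make $F_U$ invariant by replacing it with $\int_Gg(cF_Uc)\,dg$, where $c\in C_c(N_U)$ is nonnegative and $\int_Gg(c)^2\,dg=1$. Let $(H,\pi,F)$ be the direct sum of these cycles and of the degenerate cycle $(\C,0,0)$ with trivial action. Let $e$ be the projection onto this last summand.

With $p=(1+F)/2$, the map $\sigma(f)=p\pi(f)p$ is equivariant, c.p.c., and multiplicative modulo $\Kc(H)$. So
\[
T=\{(\sigma(f)+k,\,f): f\in C_0(M),\ k\in\Kc(H)\}\subseteq\mathcal B(H)\oplus C_0(M)
\]
is a semisplit extension of $C_0(M)$ by $\Kc(H)$, the Toeplitz extension of $q$. For compact $K$, its boundary map
\[
\KK^K_1(\C,C_0(M))\to\KK^K_0(\C,\Kc(H))\cong\KK_0^K(\C,\C)
\]
is composition with $q$, up to sign. The Morita isomorphism on the right takes $e$ to $1$. As $q$ has a right inverse, $e$ is a boundary, and so it vanishes in $\KK^K(\C,T)$.
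\end{proof}

\subsection{Proof of Theorem~\ref{thm proper}}

Write $a\mapsto\bar a$ for the quotient map $T\to C_0(M)$ and $t$ for the coordinate on $[0,1)$. Consider the mapping cone
\[
R=\{(a,f)\in T\oplus C_0([0,1)\times M): f|_{t=0}=\bar a\}.
\]
Both $R$ and $T$ are nuclear and contain $\Kc(H)$ as an ideal. For $S=R$ or $T$, let $S_\infty$ be the inductive limit of
\[
\C\to S\to S^{\otimes2}\to S^{\otimes 3}\to\cdots,\qquad x\mapsto x\otimes e.
\]
The projection $R\to T$ and its equivariant c.p.c.\ section $a\mapsto(a,(1-t)\bar a)$ both preserve $e$. Their tensor powers therefore give a semisplit extension
\begin{equation}\label{eq P}
0\to P\xrightarrow{\ \iota\ }R_\infty\to T_\infty\to0.
\end{equation}
This defines $P$. By Theorem~\ref{thm MN}, it suffices to find a weak equivalence $P\to\C$ and to show that $P$ is proper.

\medskip
\noindent\emph{The weak equivalence.}
Since $eSe=\C e$, the formula $exe=\omega(x)e$ defines an invariant state $\omega$ on $S$. Applying $\omega$ to all factors after the $n$-th gives equivariant c.p.c.\ retractions $S_\infty\to S^{\otimes n}$. Hence (L) applies to both limits, over $G$ and over its compact subgroups.

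The map $e\colon\C\to\Kc(H)$ is inverse to a Morita equivalence, so $e\colon\C\to R$ is a $\KK^G$-equivalence by (E). Thus all connecting maps for $R$ are $\KK^G$-equivalences. By (L) and Yoneda's lemma, so is the canonical map $u\colon\C\to R_\infty$.

For compact $K$, all connecting maps for $T$ vanish in $\KK^K$ by Lemma~\ref{lem Toeplitz}. By (L), $T_\infty\cong0$ in $\KK^K$. Applying (E) to \eqref{eq P}, we find that $\iota$ is invertible in $\KK^K$. So $d=u^{-1}\circ\iota\in\KK^G(P,\C)$ is a weak equivalence.

\medskip
\noindent\emph{Properness.}
Each $\varphi\in C_b(M)$ defines a central multiplier $m(\varphi)$ of $R$ by $(a,f)\mapsto(0,t\varphi f)$. Let $m_j(\varphi)$ be the central multiplier of $R_\infty$ given by $m(\varphi)$ in the $j$-th factor, and put
\[
\Phi(\varphi)=\sum_{j\ge1}2^{-j}m_j(\varphi)\in C_b(\Prim R_\infty).
\]
The map $\Phi$ is linear, positive and equivariant.

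The kernel of $R\to T$ is $C_0((0,1)\times M)$, which is the closure of $m(1)R$. By nuclearity, the kernel of $R^{\otimes n}\to T^{\otimes n}$ is the closure of $\sum_{j\le n}m_j(1)R^{\otimes n}$. So $P$ is the closure of $\sum_jm_j(1)R_\infty$, and $\Phi(1)$ is strictly positive on the open subset $\Prim P$ of $\Prim R_\infty$. For $\p\in\Prim P$, define a positive measure $\rho_\p$ on $M$ by
\[
\rho_\p(\varphi)=\frac{\Phi(\varphi)(\p)}{\Phi(1)(\p)},\qquad\varphi\in C_0(M).
\]
As $\varphi$ runs through an approximate unit of $C_0(M)$, the multipliers $\Phi(\varphi)$ tend to $\Phi(1)$ strictly, hence pointwise on $\Prim R_\infty$. So $\rho_\p$ is a probability measure. The map $\p\mapsto\rho_\p$ is equivariant and weak-$*$ continuous.

Let $W$ be the set of positive measures on $M$ with total mass in $(1/2,1]$. It is weak-$*$ open in the compact metrizable space of positive measures of mass at most $1$, so it is a second-countable locally compact $G$-space. It is also proper. Indeed, for compact $\Omega\subseteq W$ there is $\varphi\in C_c(M)$ with $0\le\varphi\le1$ and $\rho(\varphi)>1/2$ for all $\rho\in\Omega$. If $g\Omega$ meets $\Omega$, then the supports of $\varphi$ and $g\varphi$ meet, and this confines $g$ to a compact set.

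We obtain a continuous equivariant map $\Prim P\to W\to\EG$, so $P$ is proper. \qed

\section{Comparison of the assembly maps}

\subsection{The comparison map}

For $G$-compact $Y\subseteq X\times\EG$, the algebra $A(Y)$ is proper. By Theorem~\ref{thm MN}, composition with the weak equivalence $1_B\otimes_Xd_X$ therefore gives a bijection
\[
d_*\colon\KKn_*(X\rtimes G;A,B\otimes_XP_X)\to\KKn_*(X\rtimes G;A,B).
\]

\begin{defn}[{\cite[Section 5.1]{Uu}}]
The \emph{comparison map} is
\[
\nu_X=\beta_X\circ d_*^{-1}\colon\KKn_*(X\rtimes G;A,B)\to\KKt_*(X\rtimes G;A,B),
\]
where $\beta_X$ is taken with coefficients in $B\otimes_XP_X$.
\end{defn}

The naive assembly map is natural in the coefficients. Hence $\mu_X\circ\nu_X=\beta_X$, and an isomorphism between two Dirac morphisms identifies their comparison maps. The precise form of Theorem~\ref{thm intro} is as follows.

\begin{thm}[Comparison]\label{thm comparison}
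If $A$ is $\KK$-compact, then $\nu_X$ is bijective for every $G$-space $X$ and every $X\rtimes G$-algebra $B$. In particular, $\beta_X$ is bijective if and only if $\mu_X$ is.
\end{thm}

\subsection{Proof of the Comparison Theorem}

Take $d\colon P\to\C$ as in Theorem~\ref{thm proper}, and fix an $\EG\rtimes G$-algebra structure on $P$. Then $1_{C_0(X)}\otimes d$ is a weak equivalence with proper source, so we may use it as $d_X$. With this choice $B\otimes_XP_X=B\otimes P$, which is an algebra over the proper space $Z=X\times\EG$.

By Lemma~\ref{lem proper groupoid} and \eqref{eq forget}, the composite of
\[
\F\colon\KKn_*(Z\rtimes G;A,B\otimes P)\to\KKn_*(X\rtimes G;A,B\otimes P)
\]
with $\beta_X$ is bijective. If $\F$ is onto, then both maps are bijective, and so is $\nu_X$. Since $d_*$ is bijective, it suffices to prove that $d_*\circ\F$ is onto.

Let $x\in\KK^{X\rtimes G}_*(A(Y),B)$, with $Y\subseteq X\times\EG$ a $G$-compact subset. Apply Theorem~\ref{thm MN} to the groupoid $Y\rtimes G$, the proper algebra $C_0(Y)$ and the weak equivalence $1_{C_0(Y)}\otimes d$. It gives
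\[
\theta\in\KK^{Y\rtimes G}_0(C_0(Y),C_0(Y)\otimes P)\quad\text{with}\quad(1_{C_0(Y)}\otimes d)\circ\theta=1_{C_0(Y)}.
\]
The spaces $Y\times\EG$ and $Y$ are both proper. By Lemma~\ref{lem proper groupoid} for the algebra $\C$, together with \eqref{eq forget}, the forgetful map
\[
\KKn_0((Y\times\EG)\rtimes G;\C,C_0(Y)\otimes P)\to\KKn_0(Y\rtimes G;\C,C_0(Y)\otimes P)
\]
is bijective. Take the preimage of $[\theta]$ and forget along $Y\times\EG\to X\times\EG$. The two routes from $Y\times\EG$ to $X$, through $Y$ and through $Z$, agree. So we obtain a class
\[
\vartheta\in\KKn_0(Z\rtimes G;\C,C_0(Y)\otimes P)
\]
whose image in $\KKn_0(X\rtimes G;\C,C_0(Y)\otimes P)$ is $[\theta]$.

Now $x\otimes1_P$ is a class in $\KK_*^{Z\rtimes G}(A(Y)\otimes P,B\otimes P)$, because $x$ is $C_0(X)$-linear and $C_0(\EG)$ acts only on the factor $P$. We can therefore form
\[
\xi=(x\otimes1_P)\circ(1_A\otimes\vartheta)\in\KKn_*(Z\rtimes G;A,B\otimes P).
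\]
By commutativity of the exterior product,
\begin{align*}
d_*\F(\xi)&=[(1_B\otimes d)\circ(x\otimes1_P)\circ(1_A\otimes\theta)]\\
&=[x\circ(1_{A(Y)}\otimes d)\circ(1_A\otimes\theta)]=[x].
\end{align*}
Thus $d_*\circ\F$ is onto. \qed

\subsection{Consequences}

\begin{cor}
Let $B$ be an $X\rtimes G$-algebra and let $A$ be $\KK$-compact.
\begin{enumerate}
\item The forgetful map $\KKn_*(X\rtimes G;A,B)\to\KKn_*(G;A,B)$ is bijective.
\item If $B\in\LCI$, then $B$ is $\KK^{X\rtimes G}$-equivalent to a proper algebra, and $\beta_X$ is bijective for $(A,B)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), note that $\nu_{\mathrm{pt}}\circ\F=\nu_X$. In (2), the morphism $1_B\otimes d\colon B\otimes P\to B$ is a weak equivalence between objects of $\LCI$. It is invertible by Theorem~\ref{thm MN} and Yoneda's lemma. This proves the first claim and shows that $\mu_X$ is bijective. Hence so is $\beta_X=\mu_X\circ\nu_X$.
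\end{proof}

\begin{rem}
Theorem~\ref{thm comparison} remains true if $\KK_*(A,-)$ is only assumed to preserve countable direct sums. Indeed, the hypothesis was used only for \eqref{eq colim}. Choose invariant continuous functions $\chi_n\colon Z\to[0,1]$ supported in $V_n$ and equal to $1$ on $L_{n-1}$. Multiplication by $\chi_n$ gives c.p.c.\ maps $D\rr G\to D_n\rr G$ as in (L), so $D\rr G$ is the homotopy colimit of the $D_n\rr G$. A homological functor that preserves countable direct sums takes homotopy colimits to colimits.
\end{rem}

\end{document}
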